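\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}

\title{\bf Efficient Linear Codes that Exactly Meet the Half-Singleton Bound under Permutations, Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A linear $[n,k]$ code can correct at most $n-2k+1$ insertions and deletions. This is the half-Singleton bound. Random Reed--Solomon codes over large fields meet it exactly, and they do so even if an adversary first permutes the codeword. Codes with this stronger property yield secret sharing schemes in which the parties recover the secret without stating their identities.

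For general $k$, the known explicit codes that meet the bound have symbols of length exponential in $k$, and they are decoded by exhaustive search. For all $n$ and $k$ we give a linear code that meets the bound exactly, tolerates arbitrary permutations, and has symbols of $O(k^2\log n)$ bits. It can be constructed and decoded in deterministic polynomial time.
\end{abstract}

\section{Introduction}

Suppose that a codeword of a linear $[n,k]$ code over $\F_q$ is handed to an adversary, who rearranges its symbols and then makes a total of $t$ insertions and deletions. The receiver sees a collection of field elements. It knows neither which of them are genuine nor which coordinates they came from, and it has to recover the codeword.

Even if the adversary may not rearrange the symbols, recovery requires $t\leq n-2k+1$. This is the half-Singleton bound of Cheng, Guruswami, Haeupler and Li~\cite{CGHL}. Con~\cite{Con} studied Reed--Solomon codes in the model with permutations, motivated by fully anonymous secret sharing~\cite{BGIJL}. An MDS code that meets the bound in this model gives a scheme in which any $k-1$ shares are uniform and independent, while any $2k-1$ unlabeled shares determine the secret.

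To use such a code one has to write it down and decode it in polynomial time. In particular, $\log q$ has to be polynomial in $n$. For growing $k$ both tasks have been open at the exact bound, with or without permutations.

Con, Shpilka and Tamo~\cite{CST23} showed that Reed--Solomon codes correcting $n-2k+1$ insertions and deletions exist over fields of size $n^{O(k)}$. The explicit codes of~\cite{CST23,Liu} need $q=n^{k^{O(k)}}$. Con~\cite{Con} extended the existence result to permutations and derived explicit codes from the earlier constructions. His reconstruction procedure is a brute-force search, and he asked for an efficient one. For $k=2$ the optimal field size $\Theta(n^3)$ is attained in~\cite{CST24}, and fast decoders are known; see~\cite{FKZ}. For larger $k$, the Reed--Solomon decoder of~\cite{BCWY} handles $t=O(n/k)$ errors.

Smaller fields suffice if one gives up equality in the bound. Random algebraic codes come within $\varepsilon n$ errors of it over small fields~\cite{CGLZ,VHT}; see~\cite{ZSZG} for the model with permutations. The codes of~\cite{CGHL,CST22,CJLWZ,GCY} are explicit and efficiently decodable over small fields, but they do not meet the bound and they rely on the order of the symbols.

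\subsection{Our results}
We solve both the construction problem and the decoding problem for linear codes. The following holds in every fixed characteristic, for all $k\geq2$ and $n\geq 2k-1$. Running times are polynomial in $n$, with an exponent that does not depend on $k$.
\begin{itemize}
\item We construct, in deterministic polynomial time, a linear MDS $[n,k]$ code over a field of size $n^{O(k^2)}$ that corrects an arbitrary permutation followed by $n-2k+1$ insertions and deletions (Theorem~\ref{thm:main}).

\item We give a deterministic polynomial-time decoder for all of these error patterns (Theorem~\ref{thm:decode}). This yields fully anonymous secret sharing with the thresholds of~\cite{Con} and with efficient reconstruction (Corollary~\ref{cor:sharing}).
\end{itemize}
Our field is larger than the non-explicit bound $n^{O(k)}$, and the gain over earlier explicit codes is asymptotic in $k$. Our codes are not obtained as Reed--Solomon codes when $k>2$, so we do not settle the same questions for that particular family.

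The method comes from the Vandermonde-type construction of maximally recoverable codes by Hu and Yekhanin~\cite{HY}. There, an uncorrectable pattern gives a polynomial that takes equal values at prescribed points. The pattern is defined over a subfield, so interpolation confines the coefficients to a space of small dimension over that subfield. A Moore matrix then reduces the question to counting roots. An unknown matching between the symbols of two words is also defined over a subfield, and hence survives every Frobenius conjugation. We use interpolation and a Moore matrix to confine all candidate messages to a module of rank at most two over the polynomial ring of the subfield. Inside this module the code behaves like a Reed--Solomon code over the subfield, and we finish by counting roots.

Several other ingredients are borrowed. Up to an added constant term, our code evaluates linearized polynomials as in~\cite{Gab}. The evaluation points lie in the root space of a linearized trinomial. Such spaces were used for cyclic subspace codes in~\cite{BEGR}. They are examples of Sidon spaces~\cite{RRT}, which were applied to the case $k=2$ in~\cite{CST23}. Interpolation by linearized polynomials follows~\cite{KK}. The use of conjugates of the received symbols, and the lowest-coefficient argument in Claim~\ref{clm:dim}, follow~\cite{GWX}. Those decoders receive each value together with its evaluation point. The new step here is that the trinomial removes the evaluation point from the interpolation.

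\section{Preliminaries}

For words $y$ and $z$, let $|y\cap z|$ be the size of their intersection as multisets, and let
$$\Delta(y,z)=|y|+|z|-2|y\cap z|.$$
This is the least number of insertions and deletions that turn some permutation of $y$ into $z$. It satisfies the triangle inequality.

\begin{definition}[optimal codes]
A linear $[n,k]$ code is {\em optimal} if $|c\cap c'|\leq 2k-2$ for all distinct codewords $c$ and $c'$.
\end{definition}

In an optimal code $\Delta(c,c')\geq 2(n-2k+2)$ for $c\neq c'$. Hence for every word $y$ there is at most one codeword $c$ with $\Delta(c,y)\leq n-2k+1$.

Let $\K$ be a finite extension of $\F=\F_Q$, and let $\sigma(y)=y^Q$. Dimensions, spans and independence are over $\F$ unless we say otherwise.

\begin{definition}[skew polynomials]
The ring $\cR$ consists of the polynomials $f=\sum_b \lambda_bX^b$ with $\lambda_b\in\K$, multiplied by the rule $X\lambda=\sigma(\lambda)X$. Each $f\in\cR$ acts on $\K$ by the $\F$-linear map
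$$f[y]=\sum_b\lambda_b\,\sigma^b(y).$$
\end{definition}

We have $(fg)[y]=f[g[y]]$ and $\deg fg=\deg f+\deg g$. The ring $\cR$ contains the commutative ring $\F[X]$. For $R\in\F[X]$ and $x\in\F$, we write $R(x)$ with round brackets for the usual value of a polynomial. We call $f_1,\ldots,f_\rho\in\cR$ {\em right independent} if $\sum_jf_jR_j=0$ with $R_j\in\F[X]$ forces all $R_j$ to be zero. If $\tau$ is a power of $\sigma$, then $f^\tau$ is obtained by applying $\tau$ to the coefficients of $f$. Thus $\tau(f[y])=f^\tau[\tau(y)]$ and $(fg)^\tau=f^\tau g^\tau$.

We use two known facts. The first is the nonsingularity of Moore matrices.

\begin{lemma}\label{lem:moore}
Let $\tau=\sigma^a$, where $a\geq1$ is coprime to $[\K:\F]$, and let $\lambda_0,\ldots,\lambda_s\in\K$ be not all zero. The solutions $y\in\K$ of $\sum_{j=0}^s\lambda_j\tau^j(y)=0$ form a space of dimension at most $s$. In particular, the kernel of a nonzero $f\in\cR$ has dimension at most $\deg f$.
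\end{lemma}

\begin{proof}
By coprimality, elements $y_0,\ldots,y_s\in\K$ that are independent over $\F$ remain independent over $\F_{Q^a}$. The matrix $(\tau^j(y_i))_{0\leq i,j\leq s}$ is then nonsingular by~\cite[Lemma~3.51]{LN}.
\end{proof}

\begin{lemma}[\cite{GS,RR}]\label{lem:gs}
Given $m$ distinct points of $\F^2$ and an integer $D\geq0$, one can list all $R\in\F[X]$ of degree at most $D$ whose graphs contain more than $\sqrt{Dm}$ of the points, deterministically and in time polynomial in $m$, $D$ and $Q$. The points may share first coordinates.
\end{lemma}

\section{The construction of optimal linear codes}\label{sec:cons}

Fix a prime $p$, and let $k\geq2$ and $n\geq2k-1$. Put $d=k-2$. Let $N$ be the least power of $p$ with $N\geq17k$, and let $Q$ be the least power of $p$ with $Q\geq n+N$. We set
$$\F=\F_Q,\qquad \K=\F_{Q^{N^2-1}},\qquad \tau=\sigma^N.$$
Thus $Q=O(n)$ and $|\K|=n^{O(k^2)}$. Since $N$ is coprime to $N^2-1$, Lemma~\ref{lem:moore} applies to $\tau$.

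Let $M=X^N+X-1$. Its derivative is $1$, so its roots are simple. Each root $a$ is nonzero and satisfies $a^{N^2}=(1-a)^N=1-a^N=a$. Hence $M$ divides $X^{N^2-1}-1$. Let $\nu$ generate a normal basis of $\K$ over $\F$, so that the annihilator of $\nu$ in $\F[X]$ is generated by $X^{N^2-1}-1$. Put
$$v=\frac{X^{N^2-1}-1}{M}\,[\nu],\qquad V=\{R[v]: R\in\F[X]\}.$$
For $R\in\F[X]$ we have $R[v]=0$ exactly when $M$ divides $R$. Since $M$ annihilates $V$,
\begin{equation}\label{eq:tau}
\tau^j(u)=(1-X)^j[u]\qquad\text{for all }u\in V\text{ and }j\geq0.
\end{equation}
So on $V$ the automorphism $\tau$, which has degree $N$ in $\sigma$, acts as an operator of degree one.

Choose distinct $x_1,\ldots,x_n\in\F$ that are not roots of $M$. Each $X-x_i$ is coprime to $M$ and therefore acts invertibly on $V$. Define $\beta_i\in V$ by
\begin{equation}\label{eq:beta}
(X-x_i)[\beta_i]=v.
\end{equation}
Our code is
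\begin{equation}\label{eq:code}
C=\big\{(\mu+f[\beta_1],\ldots,\mu+f[\beta_n]) \;:\; \mu\in\K,\ f\in\cR,\ \deg f\leq d\big\}.
\end{equation}
It is $\K$-linear, and the $i$-th column of its generator matrix is $(1,\beta_i,\beta_i^Q,\ldots,\beta_i^{Q^{k-2}})^T$.

In fixed characteristic, finite fields and normal bases can be constructed deterministically in time polynomial in the degree~\cite{Shoup,Lenstra}. The remaining steps are linear algebra over $\F$. Hence the generator matrix is computable in time polynomial in $n$.

\begin{theorem}\label{thm:main}
The code $C$ is an optimal linear $[n,k]$ code over a field of size $n^{O(k^2)}$. It is also MDS.
\end{theorem}

\section{The proof of optimality}

Let $U=\{G[v]: G\in\F[X],\ \deg G<d\}\subseteq V$. The next lemma says that, modulo $U$, a polynomial with coefficients in the subfield acts on $\beta_i$ by ordinary evaluation at $x_i$.

\begin{lemma}\label{lem:points}
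(a) If $R\in\F[X]$ and $\deg R\leq d$, then $R[\beta_i]\equiv R(x_i)\beta_i\pmod U$.

(b) Any $16k$ or fewer of $\beta_1,\ldots,\beta_n$ are linearly independent modulo $U$.
\end{lemma}

\begin{proof}
For (a), write $R-R(x_i)=G\cdot(X-x_i)$ with $\deg G<d$ and use~(\ref{eq:beta}).

For (b), suppose that $\sum_{i\in T}a_i\beta_i=G[v]$, where $|T|\leq16k$, $a_i\in\F$ and $\deg G<d$. Apply $\Pi=\prod_{i\in T}(X-x_i)$ to both sides. We find that the polynomial
$$\sum_{i\in T}a_i\frac{\Pi}{X-x_i}-G\,\Pi$$
annihilates $v$. Its degree is less than $16k+d<N$, so it is zero. Its value at $x_i$ is a nonzero multiple of $a_i$, and hence $a_i=0$.
\end{proof}

Both optimality and decoding rest on the following theorem. Its input is a list of values without evaluation points.

\begin{theorem}\label{thm:step}
Let $s\in\{1,2\}$, let $E\geq s$ be an integer, and let $y_1,\ldots,y_m\in\K$. Assume that $m\leq2E+1$ if $s=1$, and that $m\leq3E$ if $s=2$. In time polynomial in $n$ and $E$ one can find right independent $f_1,\ldots,f_\rho\in\cR$ of degree at most $d$, with $0\leq\rho\leq s$, that have the following property.

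Let $\mu\in\K$ and let $f\in\cR$ have degree at most $d$. If $\mu+f[u]\in\{y_1,\ldots,y_m\}$ for $E+k$ affinely independent elements $u\in V$, then
\begin{equation}\label{eq:rep}
f=\sum_{j=1}^\rho f_jR_j\qquad\text{with }R_j\in\F[X],\ \deg R_j\leq d-\deg f_j.
\end{equation}
\end{theorem}

\begin{proof}
We first find $A_0,\ldots,A_s\in\cR$, not all zero, with $\deg A_j\leq E-j$, such that the additive map
$$L(y)=\sum_{j=0}^sA_j[\tau^j(y)]$$
takes the same value at all of $y_1,\ldots,y_m$. This is a system of $m-1$ homogeneous $\K$-linear equations in the coefficients of the $A_j$. It has $2E+1$ unknowns if $s=1$ and $3E$ unknowns if $s=2$, so a nonzero solution exists. For $g\in\cR$ put
$$\Phi(g)=\sum_{j=0}^sA_j\,g^{\tau^j}(1-X)^j\in\cR.$$
Let $S=\{g\in\cR:\Phi(g)=0\}$, and let $S_b$ be the set of elements of $S$ of degree at most $b$. Every $R\in\F[X]$ is fixed by $\tau$ and commutes with $1-X$, so $\Phi(gR)=\Phi(g)R$. Thus $S$ is an $\F$-space closed under right multiplication by $\F[X]$.

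\begin{claim}\label{clm:in}
Every $f$ as in the statement belongs to $S_d$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:in}]
By~(\ref{eq:tau}), we have $\Phi(f)[z]=L(f[z])$ for all $z\in V$. If $u$ and $u'$ are two of the $E+k$ given elements, then $f[u-u']$ is a difference of two of the $y_i$, so $\Phi(f)[u-u']=0$. These differences $u-u'$ span a space of dimension $E+k-1$. On the other hand $\deg\Phi(f)\leq E+d=E+k-2$. By Lemma~\ref{lem:moore}, $\Phi(f)=0$.
\end{proof}

\begin{claim}\label{clm:dim}
$\dim S_b\leq s(b+1)$ for every $b\geq0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:dim}]
Let $X^e$ be the lowest power of $X$ that occurs in any $A_j$, and let $a_j$ be its coefficient in $A_j$. If $g\in S$ has lowest term $\lambda X^i$, then the coefficient of $X^{e+i}$ in $\Phi(g)$ is
$$\sum_{j=0}^sa_j\,\tau^j(\sigma^e(\lambda))=0.$$
By Lemma~\ref{lem:moore}, this confines $\lambda$ to a space of dimension at most $s$. Filter $S_b$ by the lowest exponent $i=0,\ldots,b$. Each of the $b+1$ successive quotients embeds in that space.
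\end{proof}

Let $\Lambda_b\subseteq\K$ be the space of coefficients of $X^b$ in elements of $S_b$. Right multiplication by $X$ shows that $\Lambda_0\subseteq\Lambda_1\subseteq\cdots$. Choose a basis $\lambda_1,\ldots,\lambda_\rho$ of $\Lambda_d$ by starting with a basis of $\Lambda_0$ and extending it along this chain. If $\lambda_j$ is added at $\Lambda_b$, choose $f_j\in S$ with leading term $\lambda_jX^b$. All of this is linear algebra over $\F$ in dimension $(d+1)(N^2-1)$.

The leading term of an element of $S$ of degree $b\leq d$ can be cancelled by an $\F$-linear combination of the elements $f_jX^{b-\deg f_j}$ with $\deg f_j\leq b$. By induction on $b$, every element of $S_d$ has the form~(\ref{eq:rep}). By Claim~\ref{clm:in}, this applies to $f$.

Since the $\lambda_j$ are independent, the elements $f_jX^i$, for $j\in[\rho]$ and $i\geq0$, have independent leading terms and are themselves independent. Thus $f_1,\ldots,f_\rho$ are right independent, and $\dim S_b\geq\rho(b-d+1)$ for all $b\geq d$. Comparing with Claim~\ref{clm:dim} for large $b$ gives $\rho\leq s$.
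\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mu+f[\beta_i]=0$ for $k$ indices $i$. By Lemma~\ref{lem:points}(b), $f$ vanishes on $k-1=d+1$ independent differences of the $\beta_i$. Hence $f=0$, and then $\mu=0$. So $C$ has dimension $k$ and is MDS.

Now suppose that distinct pairs $(\mu,f)$ and $(\mu',f')$ give codewords with $2k-1$ common symbols. Then there are a set $I\subseteq[n]$ of size $2k-1$ and an injection $\pi:I\to[n]$ such that
\begin{equation}\label{eq:match}
\mu+f[\beta_i]=\mu'+f'[\beta_{\pi(i)}]\qquad\text{for all }i\in I.
\end{equation}
Distinct constant words have no common symbols, so by symmetry we may assume that $f\neq0$.

Apply Theorem~\ref{thm:step} to the $2k-1$ values in~(\ref{eq:match}), with $s=1$ and $E=k-1$. Here $E+k=2k-1$, so by Lemma~\ref{lem:points}(b) the conclusion applies to both $f$ and $f'$. We obtain a nonzero $h\in\cR$ of some degree $r\leq d$, and $R,R'\in\F[X]$ of degree at most $D=d-r$, with
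$$f=hR,\qquad f'=hR',\qquad R\neq0.$$
Put $w_i=R[\beta_i]-R'[\beta_{\pi(i)}]$. By~(\ref{eq:match}), $h[w_i]=\mu'-\mu$ for all $i\in I$. Thus the $w_i$ lie in one coset of the kernel of $h$, and they span a space of dimension at most $r+1$. We reach a contradiction by finding $r+2$ of them that are independent.

By Lemma~\ref{lem:points}(a),
\begin{equation}\label{eq:w}
w_i\equiv R(x_i)\beta_i-R'(x_{\pi(i)})\beta_{\pi(i)}\pmod U.
\end{equation}
Call $i\in I$ {\em useful} if the total coefficient of $\beta_i$ in~(\ref{eq:w}) is nonzero. An index can fail to be useful in two ways.

\textit{\textbf{The index is moved by $\pi$:}} Then $R(x_i)=0$. This happens for at most $D$ indices.

\textit{\textbf{The index is fixed by $\pi$:}} Then $(R-R')(x_i)=0$. If $R\neq R'$, this happens for at most $D$ indices. If $R=R'$, then $f=f'$ and $\mu\neq\mu'$, so by~(\ref{eq:match}) no index is fixed.

Hence at least $2k-1-2D=2r+3$ indices are useful. Discard one index from every cycle of $\pi$ that has length at least two and consists of useful indices. These cycles are disjoint, so at least $r+2$ useful indices remain. Let $I'$ consist of exactly $r+2$ of them.

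Consider a sum $\sum_{i\in T}a_iw_i$, where $\emptyset\neq T\subseteq I'$ and all $a_i\in\F$ are nonzero. Some $i\in T$ is not of the form $\pi(j)$ with $j\in T\setminus\{i\}$, since otherwise $T$ would be a union of cycles of length at least two. Expand the sum using~(\ref{eq:w}). The coefficient of this $\beta_i$ is nonzero, and at most $2(r+2)\leq2k$ of the points $\beta_j$ occur. By Lemma~\ref{lem:points}(b) the sum is nonzero. So the $w_i$ with $i\in I'$ are independent, which is the desired contradiction.
\end{proof}

\section{Polynomial-time decoding}

We now describe the decoder. Let $y$ be the received word. If $y$ is within distance $n-2k+1$ of a codeword, then $2k-1\leq|y|\leq2n$, so we assume this. The decoder first uses Theorem~\ref{thm:step} to pass to the subfield. It then recovers the coordinates of enough received symbols to run Reed--Solomon decoding.

If $|y|\leq30k$, we run Steps 1--4 below once, on the word $z=y$, with $s=1$ and $E=\lfloor|y|/2\rfloor$. If $|y|>30k$, we run them on every block $z$ of $30k$ cyclically consecutive entries of $y$, with $s=2$ and $E=10k$.

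\begin{enumerate}
\item Apply Theorem~\ref{thm:step} to the entries of $z$ to get $f_1,\ldots,f_\rho$. If $\rho=0$, end this run. Otherwise put $D=d-\min_j\deg f_j$ and $Z=\sum_jf_j[U]$. For $i\in[n]$ define the linear map
$$\psi_i:\F^\rho\to\K/Z,\qquad \psi_i(a)=\sum_{j=1}^\rho a_jf_j[\beta_i]+Z.$$

\item Call $i\in[n]$ {\em ambiguous} if $\psi_i(a)=\psi_{i'}(a')$ for some $i'\neq i$ and some $a,a'\in\F^\rho$ with $a\neq0$. Find all ambiguous indices by linear algebra.

\item Try every $\bar\mu\in\K/Z$ of the form $(\zeta+Z)-\psi_i(a)$, where $\zeta$ is an entry of $z$, $i\in[n]$ and $a\in\F^\rho$. For each such $\bar\mu$, give an entry $\zeta$ of $z$ the {\em label} $(i,a)$ if $i$ is not ambiguous, $a\neq0$, and $(\zeta+Z)-\bar\mu=\psi_i(a)$.

\item For each $\bar\mu$ and each $j\in[\rho]$, apply Lemma~\ref{lem:gs} with degree bound $D$ to the set of points $(x_i,a_j)$, where $(i,a)$ ranges over the labels. For every choice of $R_1,\ldots,R_\rho$ from the resulting lists, record $\sum_jf_jR_j$ as a {\em candidate}.
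\end{enumerate}
We also record $0$ as a candidate. Finally, for every candidate $f$, every entry $\zeta$ of $y$ and every $i\in[n]$, we encode the pair $(\zeta-f[\beta_i],f)$. We output the resulting codeword $c$ if $\Delta(c,y)\leq n-2k+1$.

\begin{theorem}\label{thm:decode}
The decoder is deterministic and runs in time polynomial in $n$. If $y$ is obtained from $c\in C$ by a permutation and at most $n-2k+1$ insertions and deletions, then the decoder outputs $c$.
\end{theorem}

The passage from codes to secret sharing in~\cite{Con} now gives the following.

\begin{corollary}\label{cor:sharing}
For all $k\geq2$ and $n\geq2k-1$ there is a linear secret sharing scheme for $n$ parties, with polynomial-time setup and sharing, in which the secret and each share are single elements of a field of size $n^{O(k^2)}$. For every secret, any $k-1$ shares are uniform and independent. A deterministic polynomial-time algorithm always recovers the secret from any $2k-1$ shares, given without labels and in any order. More generally, it recovers the secret from $2k-1+2e$ such shares, of which up to $e$ have been altered.
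\end{corollary}

\section{Proofs for the decoder}

We first bound the number of ambiguous indices. For $f_1,\ldots,f_\rho$ as in Step 1, with $\rho\geq1$, let
$$W=\Big\{(u_1,\ldots,u_\rho)\in V^\rho:\sum_jf_j[u_j]=0\Big\}.$$

\begin{lemma}\label{lem:kernel}
If $\rho=1$, then $\dim W\leq\deg f_1$. If $\rho=2$, then $\dim W\leq4d+1$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:moore}. Let $\rho=2$ and put $Y=f_1[V]\cap f_2[V]$. The map $(u_1,u_2)\mapsto f_1[u_1]$ sends $W$ to $Y$, and by Lemma~\ref{lem:moore} its kernel has dimension at most $2d$. It remains to show that $\dim Y\leq2d+1$.

Otherwise $Y$ contains $2d+3=2k-1$ affinely independent elements. Apply Theorem~\ref{thm:step} to them with $s=1$ and $E=k-1$. For each $j\in\{1,2\}$ they have affinely independent preimages in $V$ under $f_j$. Hence $f_1=hR_1$ and $f_2=hR_2$ for some $h\in\cR$ and nonzero $R_1,R_2\in\F[X]$. Then $f_1R_2=f_2R_1$, which contradicts right independence.
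\end{proof}

\begin{lemma}\label{lem:amb}
At most $2\dim W$ indices are ambiguous.
\end{lemma}

\begin{proof}
To each relation $\psi_i(a)=\psi_{i'}(a')$ with $i\neq i'$ we attach the vector
$$(a_j\beta_i-a'_j\beta_{i'}+U)_{j\in[\rho]}\in(V/U)^\rho.$$
By the definition of $Z$, this vector lies in the image of $W$. So we can choose at most $\dim W$ relations whose vectors span all the others. Let $T$ be the set of indices that occur in the chosen relations. Then $|T|\leq2\dim W$.

Suppose that some $i\notin T$ is ambiguous, through a relation $\psi_i(a)=\psi_{i'}(a')$ with $a_j\neq0$. Express its vector in terms of the chosen ones and look at coordinate $j$. We get a linear dependence modulo $U$ among the points indexed by $T\cup\{i,i'\}$, in which $\beta_i$ has coefficient $a_j$. By Lemma~\ref{lem:kernel} there are at most $8d+4\leq16k$ such points. This contradicts Lemma~\ref{lem:points}(b).
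\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
There are at most $2n$ runs, and each tries at most $30knQ^2$ values of $\bar\mu$. We have $Q=O(n)$, $[\K:\F]=O(k^2)$ and $\rho\leq2$, and the lists of Lemma~\ref{lem:gs} have polynomial size. So the running time is polynomial in $n$.

Let $c$ be the encoding of $(\mu,f)$. By Theorem~\ref{thm:main}, no other codeword passes the final test. Match $|c\cap y|$ entries of $y$ to distinct coordinates of $c$ that hold the same values, and call these entries {\em genuine}. The inequality $\Delta(c,y)\leq n-2k+1$ reads
\begin{equation}\label{eq:margin}
2|c\cap y|-|y|\geq2k-1.
\end{equation}
It suffices to show that $f$ is a candidate, because a genuine entry $\zeta$ with coordinate $i$ gives $\mu=\zeta-f[\beta_i]$. We may assume that $f\neq0$.

We select one run. Write $m=|z|$, and let $\ell$ be the number of genuine entries of $z$. If $|y|\leq30k$, then $z=y$, and~(\ref{eq:margin}) gives $\ell\geq\lfloor m/2\rfloor+k=E+k$. If $|y|>30k$, we use that more than half of the entries of $y$ are genuine. By averaging, some block $z$ has $\ell\geq15k\geq E+k$, and we select it. In both cases $E+k\leq16k$. By Lemma~\ref{lem:points}(b) and Theorem~\ref{thm:step}, we get $f=\sum_jf_jR_j$, where the $R_j\in\F[X]$ have degree at most $D$ and are not all zero.

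Put $a^{(i)}=(R_1(x_i),\ldots,R_\rho(x_i))$. By Lemma~\ref{lem:points}(a),
\begin{equation}\label{eq:label}
c_i-\mu+Z=\psi_i(a^{(i)})\qquad\text{for all }i\in[n].
\end{equation}
Since $z$ has a genuine entry, $\bar\mu=\mu+Z$ is among the values tried in Step 3. Fix this value.

If $i$ is not ambiguous, then $\psi_i$ is injective, and no nonzero element of its image lies in the image of another $\psi_{i'}$. Hence each entry gets at most one label. By~(\ref{eq:label}), a genuine entry with coordinate $i$ gets the label $(i,a^{(i)})$ if $i$ is not ambiguous and $a^{(i)}\neq0$, and it gets no label otherwise. Some $R_j$ is nonzero, so $a^{(i)}=0$ for at most $D$ indices. By Lemma~\ref{lem:amb}, the number $b$ of unlabeled genuine entries satisfies
$$b\leq2\dim W+D.$$
For each $j$, Step 4 therefore works with $m'\leq m-b$ distinct points, and at least $t=\ell-b$ of them lie on the graph of $R_j$. We check that $t>\sqrt{Dm'}$.

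\textit{\textbf{The received word is short:}} Here $\rho=1$. Put $r=\deg f_1$, so that $D=d-r$. By Lemma~\ref{lem:kernel}, $b\leq2r+D$. By~(\ref{eq:margin}),
$$2t-m'\geq2\ell-m-b\geq(2d+3)-(2r+D)=D+3.$$
Hence $t>(m'+D)/2\geq\sqrt{Dm'}$.

\textit{\textbf{The received word is long:}} By Lemma~\ref{lem:kernel}, $b\leq2(4d+1)+d\leq9k$. Hence $t\geq6k$ and $t^2\geq36k^2>30kD\geq Dm'$.

In both cases each $R_j$ appears in its list, so $f$ is a candidate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharing}]
Take the code of Section~\ref{sec:cons} with length $n+1$. The dealer picks a uniformly random codeword whose last coordinate equals the secret, and gives coordinate $i$ to party $i$. The code is MDS, so any $k-1$ shares are uniform and independent for every secret. A list of $2k-1+2e$ shares with at most $e$ alterations is within distance
$$(n+1)+(2k-1+2e)-2(2k-1+e)=(n+1)-2k+1$$
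of the codeword. By Theorem~\ref{thm:decode}, the decoder recovers the codeword and hence the secret.
\end{proof}

\end{document}
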